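\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ent}{\operatorname{ent}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Bounded $p$-harmonic functions and intermediate growth]{Bounded $p$-harmonic functions on a group of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Avez, bounded harmonic functions on a Cayley graph of subexponential growth are constant. We show that the corresponding statement for the $p$-Laplacian is false for every $p\ne2$. More precisely, we construct a group of intermediate growth such that each of its Cayley graphs has the $p$-Liouville property if and only if $p=2$. On the same graphs, for every $p\neq2$, the exterior Dirichlet problem has several bounded solutions in a connected set that is not $p$-massive. In the opposite direction, we prove that a Cayley graph of the lamplighter group, which has exponential growth, has the $p$-Liouville property for all $p$.
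\end{abstract}

\maketitle

\section{Introduction}

Which spaces carry nonconstant bounded harmonic functions? For Cayley graphs the basic obstruction is slow growth: Avez \cite{Ave74} proved that there are no such functions if the growth is subexponential; see also \cite{KV83}. His proof uses the entropy of the random walk, and hence the linearity of the equation. For the $p$-Laplacian, Holopainen and Soardi \cite{HS97b} proved a Liouville theorem under volume doubling and a Poincar\'e inequality. Among Cayley graphs, this covers exactly those of polynomial growth. For groups of intermediate growth, Gournay \cite{Gou15} showed that $p$-harmonic functions \emph{of finite $p$-energy} are constant.

In this paper we show that the Liouville theorem for \emph{bounded} $p$-harmonic functions does not extend to intermediate growth, for any $p\ne2$. The same construction shows that massiveness does not govern uniqueness in the nonlinear exterior Dirichlet problem.

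Let $(V,\mu)$ be a locally finite graph with symmetric weights $\mu_{xy}>0$ on its edges, and put $\mu(x)=\sum_{y\sim x}\mu_{xy}$. For $1<p<\infty$ let
\[
J(t)=|t|^{p-2}t,\qquad \Delta_pu(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}J\bigl(u(y)-u(x)\bigr).
\]
A function is $p$-harmonic where $\Delta_pu=0$, and $p$-subharmonic where $\Delta_pu\ge0$.

\begin{definition}
The graph has the \emph{$p$-Liouville property} if all bounded $p$-harmonic functions on $V$ are constant. A nonempty set $\Omega\subset V$ is \emph{$p$-massive} if some function $u$, equal to $1$ outside $\Omega$, satisfies $0<u<1$ and $\Delta_pu=0$ in $\Omega$.
\end{definition}

\begin{definition}
Let $S\not\ni1$ be a finite symmetric generating set of a group $\Gamma$, and let $\mu_s=\mu_{s^{-1}}>0$ for $s\in S$. The associated \emph{weighted Cayley graph} has an edge of weight $\mu_s$ between $g$ and $gs$. The growth of $\Gamma$ is \emph{subexponential} if balls of radius $r$ have $e^{o(r)}$ elements, and \emph{intermediate} if it is subexponential but not polynomial.
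\end{definition}

Our main result is the following. The group depends neither on $p$ nor on the generating set.

\begin{theorem}\label{main}
There is a finitely generated group $\Gamma$ of intermediate growth such that every weighted Cayley graph of $\Gamma$ carries a nonconstant bounded $p$-harmonic function for every $p\in(1,\infty)\setminus\{2\}$. Thus each of these graphs has the $p$-Liouville property if and only if $p=2$.
\end{theorem}

By Hao's characterization \cite[Theorem 1.8]{Hao26}, this says that the graphs contain two disjoint $p$-massive sets exactly when $p\neq2$.

The second theorem concerns bounded solutions of
\begin{equation}\label{dp}
\begin{cases}
\Delta_pu=0&\text{in }\Omega,\\
u=f&\text{on }V\setminus\Omega,
\end{cases}
\end{equation}
where $f$ is bounded and $\Omega$ is infinite and connected. Hao \cite[Theorem 1.7]{Hao26} proved that $\Omega$ is $p$-massive if and only if \eqref{dp} has two bounded solutions \emph{with different suprema} over $\Omega$. For $p=2$, subtracting two solutions shows that the proviso on suprema can be dropped. For every other $p$ it cannot, even on a Cayley graph.

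\begin{theorem}\label{nonuniq}
Let $p\ne2$. In every weighted Cayley graph of the group $\Gamma$ above there are an infinite connected set $\Omega$ that is not $p$-massive and a bounded function $f$ for which \eqref{dp} has two distinct bounded solutions.
\end{theorem}

We deduce Theorem \ref{nonuniq} from a lemma saying that uniqueness in \eqref{dp} forces bounded $p$-harmonic functions to have periods. That lemma also gives a Liouville theorem far outside the doubling class.

\begin{theorem}\label{lamp}
The Diestel--Leader graph $\mathrm{DL}(2,2)$, a Cayley graph of the lamplighter group $(\Z/2\Z)\wr\Z$, has the $p$-Liouville property for every $1<p<\infty$.
\end{theorem}

For $p=2$ this is classical \cite{KV83}. Theorems \ref{main} and \ref{lamp} show that, for $p\ne2$, subexponential growth is neither sufficient nor necessary for the $p$-Liouville property of a Cayley graph.

The proof of Theorem \ref{main} starts from an elementary observation. Two edges with slopes $1,1$ carry the current $2$, while two edges with slopes $2,0$ carry the current $2^{p-1}$. So for $p\ne2$ a superimposed oscillation $\pm1$ acts like a change of conductance. We arrange such oscillations along a finite binary tree to obtain a one-way valve, which works until a leaf is reached. Infinitely many valves of increasing depth are then put in series, and we construct barriers that discard a valve once it is exhausted. To keep the growth subexponential, the valves are attached along a Schreier graph of Grigorchuk's group \cite{Gri84}.

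The use of oscillations to produce nonlinear anomalies goes back to Wolff \cite{Wol07}; see \cite{KLW03} for trees. That a bounded change of conductances can destroy the linear Liouville property was found by Lyons \cite{Lyo87}; see also \cite{Ben91}. Our growth estimates adapt the methods of Bartholdi \cite{Bar98}, Bartholdi and Erschler \cite{BE12,BE14}, and Kassabov and Pak \cite{KP13}. A different limitation of Avez's theorem, for random walks with infinite support, is due to Erschler \cite{Ers04}.

\subsection*{Organization of the Paper}
Section \ref{pre} recalls standard facts. Section \ref{lems} contains the lemma on periods and two growth estimates. The group is defined in Section \ref{group}, and the barriers are built in Section \ref{barriers}. Theorems \ref{main} and \ref{nonuniq} are proved in Section \ref{proofs}, and Theorem \ref{lamp} in Section \ref{example}.

\section{Preliminaries}\label{pre}

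We allow multiple edges and ignore loops. All graphs are countable, and all their connected components are infinite. The $p$-energy of $u$ on a set of edges is the sum of $\mu_{xy}|u(x)-u(y)|^p$ over those edges. We write $\N=\{0,1,2,\dots\}$.

\begin{lemma}[{\cite[Theorems 3.11 and 3.14]{HS97a}; see also \cite[Section 2]{Hao26}}]\label{basic}
If $\Omega$ is finite, then \eqref{dp} has a unique solution. It minimizes the $p$-energy on the edges meeting $\Omega$ among functions with the given boundary values, and it is nondecreasing in $f$.
\end{lemma}

Pointwise limits of $p$-harmonic functions are $p$-harmonic. Since $J$ is continuous and increasing, the supremum of a uniformly bounded family of $p$-subharmonic functions is $p$-subharmonic. A connected graph is \emph{$p$-parabolic} if there are finitely supported functions, equal to $1$ at a fixed vertex, of arbitrarily small $p$-energy. In that case bounded $p$-subharmonic functions are constant; see \cite[Proposition 2.1]{Hao26}.

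Groups act on the right. Given a weighted Cayley graph of $\Gamma$ and an action on a set $Y$, the \emph{Schreier graph} has an edge of weight $\mu_s$ from $y$ to $ys$, whose reverse is the edge from $ys$ labelled $s^{-1}$. If $h$ is $p$-harmonic at $y_0g$, then $g'\mapsto h(y_0g')$ is $p$-harmonic at $g$, because the two equations are identical. It therefore suffices to construct $p$-harmonic functions on Schreier graphs.

\section{Lemmas}\label{lems}

The first lemma is a nonlinear variant of the usual proof of the Choquet--Deny theorem.

\begin{lemma}\label{period}
Let $(V,\mu)$ be connected, with bounded degrees and with weights bounded above and away from zero. Let $\Omega\subsetneq V$ be such that \eqref{dp} has at most one bounded solution for every bounded $f$. If $T$ is an automorphism of $(V,\mu)$ with $\sup_{y\notin\Omega}d(y,Ty)<\infty$, then $h\circ T=h$ for every bounded $p$-harmonic function $h$ on $V$.
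\end{lemma}

\begin{proof}
Exhaust $\Omega$ by finite sets $\Omega_k$, and solve the Dirichlet problem in $\Omega_k$ with values $f$ outside $\Omega$ and $0$ on $\Omega\setminus\Omega_k$. Every subsequential limit is a bounded solution of \eqref{dp}. Hence the unique bounded solution is nondecreasing in $f$.

Put $w=h\circ T-h$ and $M=\sup_{V\setminus\Omega}w$. Comparing $h\circ T$ with $h+M$ gives $w\le M$ on $V$. Suppose that $w(y_k)\to M$. Subtracting the equations at $y_k$, we get
\[
\sum_{y\sim y_k}\mu_{y_ky}\Bigl[J\bigl(h(y)-h(y_k)+w(y)-w(y_k)\bigr)-J\bigl(h(y)-h(y_k)\bigr)\Bigr]=0.
\]
Both $J$ and $J^{-1}$ are uniformly continuous on bounded sets. Since $w(y)-w(y_k)\le o(1)$, each bracket is at most $o(1)$, so each tends to $0$. Thus $w\to M$ at the neighbours of $y_k$ as well. By induction, $w\to M$ uniformly on balls of any fixed radius around $y_k$.

Now choose $y_k\notin\Omega$. For fixed $n$, the points $T^iy_k$ with $0\le i\le n$ stay at bounded distance from $y_k$, so $h(T^ny_k)-h(y_k)\to nM$. As $h$ is bounded, $M=0$, that is, $h\circ T\le h$. The same applies to $-h$.
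\end{proof}

We next describe Grigorchuk's group by permutations of $\N$. Let $\nu(m)$ be the exponent of $2$ in $m$. Let $a$ exchange $2m$ and $2m+1$ for all $m\ge0$. For $i\in\Z/3\Z$, let $b_i$ exchange $2m-1$ and $2m$ for those $m\ge1$ with $\nu(m)\not\equiv i\pmod 3$, and fix all other points. Then $\{1,b_0,b_1,b_2\}$ is a Klein four-group, and any two consecutive integers are exchanged by a generator of $\Gr=\langle a,b_0,b_1,b_2\rangle$.

Split $\N$ into the halves
\[
N_0=\{x\equiv1,2\bmod4\},\qquad N_1=\{x\equiv0,3\bmod 4\},
\]
and identify each with $\N$ by $x\mapsto\lfloor x/2\rfloor$. Then $a$ simply interchanges the two copies of $\N$. The $b_i$ preserve them, with restrictions
\begin{equation}\label{rec}
b_0=(1,b_2),\qquad b_1=(a,b_0),\qquad b_2=(a,b_1).
\end{equation}
This is the recursion defining the first Grigorchuk group, whose growth is not polynomial \cite{Gri84}.

\begin{definition}
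Let $n\ge1$. Let $(\pi_x)_{x\in\N}$ be permutations of a set $Z$ such that $\pi_x^6=1$ for all $x$, and $\pi_x=1$ unless $2^n$ divides $x$. Let $\Gr$ act on the first factor of $\N\times Z$, and put $(x,z)\pi=(x,z\pi_x)$. We call $\langle\Gr,\pi\rangle$ a \emph{decorated group of depth $n$}. Its \emph{standard generators} are $a,b_0,b_1,b_2,\pi^{\pm1}$.
\end{definition}

\begin{lemma}\label{contract}
There is an absolute constant $C$ such that the growth function $\gamma$ of any decorated group of depth $n$, with its standard generators, satisfies
\[
\limsup_{r\to\infty}\frac{\log\gamma(r)}r\le C\Bigl(\frac67\Bigr)^n.
\]
\end{lemma}

\begin{proof}
Let $H$ be the group and let $D=\langle b_0,b_1,b_2,\pi\rangle$. At the sites $2m-1$ and $2m$, each conjugate of $\pi$ by an element of the Klein group acts by $\pi_{2m}$ or trivially. These four conjugates therefore commute, and $|D|\le4\cdot6^4$.

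Give $a$ the weight $3$. Give $d\in D$ the weight $0,2,3$ or $4$ according as it acts on $\N$ by $1,b_0,b_1$ or $b_2$. Let $\beta_H(r)$ count the elements represented by words of weight at most $r$, and set $\ent(H)=\limsup r^{-1}\log\beta_H(r)$. The weight is subadditive on $D$, so every such element can be written as
\begin{equation}\label{word}
d_0\,a\,d_1\,a\cdots a\,d_k,\qquad d_i\in D,\qquad\sum_{i=0}^k\bigl(\operatorname{weight}(d_i)+3\bigr)\le r+3.
\end{equation}
In particular $\ent(H)\le\frac13\log(4\cdot6^4)$.

Let $n\geq2$, and let $H'$ be the decorated group of depth $n-1$ defined by $\pi'_x=\pi_{2x}$. In the notation of \eqref{rec} we have $\pi=(1,\pi')$. An element of $D$ of weight $w=0,2,3,4$ thus has two restrictions of total weight $0,4,5,6$ respectively, which is at most $\frac67(w+3)$.

The element \eqref{word} is determined by the parity of $k$ and by the two elements of $H'$ that it induces on the halves. Each $d_i$ contributes one of its restrictions to the first of these elements and the other to the second. Hence
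\[
\beta_H(r)\le2\sum_{r_0+r_1\le\frac67(r+3)}\beta_{H'}(r_0)\beta_{H'}(r_1),
\]
and $\ent(H)\le\frac67\ent(H')$. Iterate, and use $\gamma(r)\le\beta_H(4r)$.
\end{proof}

The following is a case of a result of \cite{BE12}. We include the short proof.

\begin{lemma}\label{wreath}
Let $B$ be a finitely generated group of permutations of $Z$ of subexponential growth. Let $B\wr_\N\Gr$ be the group of permutations of $\N\times Z$ generated by $\Gr$ and by $B$ acting on $\{0\}\times Z$. Then $B\wr_\N\Gr$ has subexponential growth.
\end{lemma}

\begin{proof}
The group $(\Z/2\Z)\wr_\N\Gr$ is decorated of every depth, so its growth function satisfies $\gamma(r)=e^{o(r)}$. For a word of length at most $r$ in $a,b_0,b_1,b_2$, let $O$ be the set of points sent to $0$ by some prefix. By inserting flips at suitable places in the word, we obtain, for each subset of $O$, an element of length at most $2r+1$ that flips exactly that subset. Therefore $|O|\le\log_2\gamma(2r+1)=o(r)$, and there are at most $\gamma(2r+1)$ possible sets $O$.

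An element of $B\wr_\N\Gr$ of length at most $r$ has the form $(x,z)\mapsto(xg,z\beta_x)$. Here $g\in\Gr$ has length at most $r$, the $\beta_x\in B$ are trivial off such a set $O$, and $\sum_x|\beta_x|\le r$. There are $e^{o(r)}$ choices of $g$ and $O$. For any $\varepsilon>0$, the number of choices of $(\beta_x)$ is then at most
\[
e^{\varepsilon r}\Bigl(\sum_{\beta\in B}e^{-\varepsilon|\beta|}\Bigr)^{|O|}=e^{\varepsilon r+o(r)}.\qedhere
\]
\end{proof}

\section{Construction of the Group}\label{group}

We first define the valves. For $n\ge1$, let $W_n$ be the set of binary words $v$ of length $|v|\le2^n$. Words of length $2^n$ are called \emph{leaves}. Put $v^{(1)}=v0$ and $v^{(2)}=v1$ if $v$ is not a leaf, and $v^{(1)}=v^{(2)}=v$ if it is. Let $v^{(3)}$ be $v$ with its last letter deleted, with $\varnothing^{(3)}=\varnothing$. Every $w\in W_n$ equals $v^{(i)}$ for exactly three pairs $(v,i)$. If $w$ is not a leaf, at most one of these pairs has $i\in\{1,2\}$.

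The \emph{$n$-th valve} is a bipartite graph whose lower vertices and upper vertices are two copies of $W_n\times\Z^2$. Its edge set is
\[
Z_n=W_n\times\Z^2\times\{1,2,3\}\times\{+1,-1\}.
\]
The edge $(v,\zeta,i,\epsilon)$ has \emph{type} $t=1$ if $i\in\{1,2\}$, and type $t=2$ if $i=3$. It joins the lower vertex $(v,\zeta)$ to the upper vertex $(v^{(i)},\zeta+\epsilon\mathbf e_t)$, where $\mathbf e_1,\mathbf e_2$ is the standard basis of $\Z^2$.

The six edges at a vertex form its \emph{star}. A star consists of three pairs, and the two edges of a pair have the same type and opposite signs $\epsilon$. Moreover:
\begin{equation}\label{stars}
\begin{gathered}
\text{every lower star has exactly two pairs of type 1;}\\
\text{the upper star at $(w,\zeta)$ has at most one, unless $w$ is a leaf.}
\end{gathered}
\end{equation}

The group $\Z^2$ acts freely on the valve by translations. Choose a cyclic order on each star, invariantly under translations. This gives permutations $P_n$ and $Q_n$ of $Z_n$, of order $6$, whose cycles are the lower and the upper stars respectively. Both commute with $\Z^2$. The centralizer of a free $\Z^2$-action with $k$ orbits is $(\Z^2)^k\rtimes\operatorname{Sym}(k)$. Hence $B_n=\langle P_n,Q_n\rangle$ is virtually abelian.

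Let $x_1<x_2<\cdots$ enumerate the set
\[
\bigcup_{k\ge1}\{x\in\N:\ 4^k\le x<4^{k+1},\ 2^k\mid x\}.
\]
All the $x_j$ are even, and
\begin{equation}\label{gaps}
\nu(x_j)\to\infty,\qquad x_{j+1}-x_j\asymp j.
\end{equation}
Let $Z$ be the set of sequences $z\in\prod_{n\ge1}Z_n$ with $z_n=o_n:=(\varnothing,0,1,+1)$ for all large $n$. Let $\pi_{x_j}$ apply $P_j$ to $z_j$ and, if $j\ge2$, apply $Q_{j-1}$ to $z_{j-1}$, leaving the other coordinates fixed. At all other sites put $\pi_x=1$. We define
\[
\Gamma=\langle\Gr,\pi\rangle\le\operatorname{Sym}(\N\times Z).
\]

\begin{proposition}\label{growth}
The group $\Gamma$ has intermediate growth.
\end{proposition}

\begin{proof}
The coordinates of $Z$ are permuted separately. So $\Gamma$ acts on $\N\times Z_n$ through a quotient $\Gamma_n$, and on $\N$ times the coordinates $n>k$ through a quotient $\Gamma_{>k}$. For every $k$, the map $\Gamma\to\Gamma_1\times\dots\times\Gamma_k\times\Gamma_{>k}$ is injective.

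Since $\Gr$ is transitive on $\N$, the group $\Gamma_n$ is a subgroup of $B_n\wr_\N\Gr$. It has subexponential growth by Lemma \ref{wreath}. The exponential growth rate of $\Gamma$ is therefore at most that of $\Gamma_{>k}$. By \eqref{gaps}, $\Gamma_{>k}$ is a decorated group whose depth tends to infinity with $k$, so Lemma \ref{contract} shows that this rate is zero. Finally, $\Gamma$ maps onto $\Gr$, so its growth is not polynomial.
\end{proof}

\section{Barriers on the Reduced Graph}\label{barriers}

Fix $p\ne2$. Put $t=1$ if $p>2$, and $t=2$ if $p<2$. Fix also an integer $j_0\ge1$, and let $Y$ be the $\Gamma$-set obtained from $\N\times Z$ by forgetting the coordinates $z_n$ with $n<j_0$. From now on all valve indices are at least $j_0$.

Let $T_m\colon Y\to Y$ translate the coordinate $z_m$ by $12\mathbf e_t$. It commutes with $\Gamma$.

\begin{lemma}\label{displ}
For every $y=(x,z)\in Y$ there is $g\in\Gamma$ with $yg=T_my$, whose length is bounded in terms of $m$ and $x$ only.
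\end{lemma}

\begin{proof}
Moving by an element of $\Gr$, we may assume that $x=x_m$. Fix $g_0\in\Gr$ with $x_mg_0=x_{m+1}$. Let $(v,\zeta)$ be the lower endpoint of $z_m$, and let $i$ be an index of type $t$. The edges $(v,\zeta,i,+1)$ and $(v,\zeta+2\mathbf e_t,i,-1)$ have the same upper endpoint. So for suitable $0\le k_1,k_2,k_3\le5$, the element $\pi^{k_1}g_0\pi^{k_2}g_0^{-1}\pi^{k_3}$ returns to the site $x_m$ with $z_m$ translated by $2\mathbf e_t$. Its only other effect is to apply a power of $P_{m+1}$ to $z_{m+1}$ and, if $m>j_0$, a power of $Q_{m-1}$ to $z_{m-1}$. Its sixth power sends $y$ to $T_my$.
\end{proof}

We now define the \emph{reduced graph} $\M$. Its vertices of \emph{level} $j\ge j_0$ are the $\langle\pi\rangle$-orbits of the points $(x_j,z)\in Y$. For every $j\geq j_0$ and every $z$, an edge $(j,z)$ joins the orbit of $(x_j,z)$ to that of $(x_{j+1},z)$.

A vertex of level $j$ has six upward edges, on which $z_j$ runs through a lower star of valve $j$. If $j>j_0$, it also has six downward edges, on which $z_{j-1}$ runs through an upper star of valve $j-1$.

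Let $\xi$ be the orbit of $(x_j,z)$. Consider the upper endpoint of $z_n$ if $n<j$, and its lower endpoint if $n\ge j$. This vertex of valve $n$ depends only on $\xi$. Denote its word by $v_n(\xi)$, and the $t$-th coordinate of its $\Z^2$-part by $\zeta_n(\xi)$. For large $n$ we have $v_n(\xi)=\varnothing$ and $\zeta_n(\xi)=0$.

When we go up the edge $e=(j,z)$, only $v_j$ and $\zeta_j$ change. The length $|v_j|$ changes by at most $1$, and $\zeta_j$ increases by $\sigma(e)=\sigma(z_j)$, where $\sigma=\epsilon$ on valve edges of type $t$ and $\sigma=0$ on the others.

Give the edge $e=(j,z)$ the weight
\begin{equation}\label{weights}
\kappa_e=\kappa_j=L_j^{1-p},\qquad\text{where}\quad K^{-1}j\le L_j\le Kj
\end{equation}
for some $K\ge1$. For an edge $e$ at $\xi$, let $\xi_e$ be its other endpoint. Let $\xi_0$ be the orbit of $y_0=(x_{j_0},(o_n))$.

\begin{definition}
A function $\Phi$ on $\M$ is \emph{$\tau$-strict} at $\xi$ if
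\[
\sum_{e\ni\xi}\kappa_eJ\Bigl(\Phi(\xi_e)-\Phi(\xi)+\tau\max_{e'\ni\xi}|\Phi(\xi_{e'})-\Phi(\xi)|\Bigr)<0.
\]
\end{definition}

This is $p$-superharmonicity with a margin proportional to the local oscillation. The margin will allow us to treat arbitrary generating sets.

\begin{proposition}\label{bar}
There is $\tau\in(0,1)$, depending only on $p$ and $K$, with the following property. For any $j_0$ and any weights \eqref{weights}, there are $m_0\ge j_0$ and functions $\varphi^+,\varphi^-\colon\M\to(0,\infty)$ such that:
\begin{enumerate}
\item[(i)] for each vertex $\xi$ and each sign, there is a function $\Phi\ge\varphi^\pm$ that is $\tau$-strict at $\xi$ and satisfies $\Phi(\xi)=\varphi^\pm(\xi)$;
\item[(ii)] $\varphi^+\varphi^-\ge1$;
\item[(iii)] $\varphi^\pm(T_{m_0}^{\pm k}\xi_0)\le1/3$ for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Currents through a star.}
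For a star of a valve and $A,D\ge0$, put
\[
F(A,D)=\sum_{e\text{ in the star}}J\bigl(A\sigma(e)+D\bigr).
\]
This function is homogeneous of degree $p-1$ and strictly increasing in $D$. By the pairing of edges, $F(A,0)=0$. Only finitely many functions $F$ occur, so the minimum $F_*(D)$ of $F(A,D)$ over all stars and all $A\in[0,1]$ is positive for $D>0$.

A pair of type $t$ contributes $2^{p-1}$ to $F(1,1)$, and any other pair contributes $2$. By the choice of $t$, pairs of type $1$ contribute $\alpha=\max\{2,2^{p-1}\}$ and pairs of type $2$ contribute $\beta=\min\{2,2^{p-1}\}$. By \eqref{stars},
\begin{equation}\label{valve}
\begin{aligned}
F(1,1)&=U:=2\alpha+\beta&&\text{for lower stars},\\
F(1,1)&\le U':=\alpha+2\beta&&\text{for upper stars not at a leaf}.
\end{aligned}
\end{equation}
We have $U'<U$. This is the only place where $p\ne2$ is used.

\smallskip
\textbf{Step 2. Constants.}
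Let $\varpi$ be the modulus of continuity of $J$ on $[-4,4]$. Choose $\theta\in(\frac12,1)$ with $\theta^{p-1}>U'/U$, and put $c_1=(\theta^{p-1}-U'/U)F_*(\frac12)$. Choose $\delta_1\in(0,1)$ with $6\varpi(\delta_1)\le c_1/2$, and put $c_2=\theta^{p-1}F_*(\delta_1/2)$. Choose $\delta\in(0,\delta_1]$ with $6\delta^{p-1}\le c_2/2$. Finally, put $c_0=\frac12\min\{c_1,c_2\}$, and choose $\eta\in(0,1)$ with $12\varpi(3\eta)<c_0$. All these constants depend only on $p$. Set
\[
\tau=\frac{\eta}{6K^2},\qquad\rho_i=\theta^iL_i,\qquad\rho=\sum_{i\ge j_0}\rho_i<\infty,\qquad\lambda=\frac\eta{8\rho}.
\]
Since $2\theta>1$, there is $m_0\ge\max\{j_0,2\}$ such that
\begin{equation}\label{fuel}
\lambda\rho_n(\eta2^n-1)\ge(2n+1)\log2\qquad\text{for all }n\ge m_0.
\end{equation}

\smallskip
\textbf{Step 3. Definition of the barriers.}
Write $j(\xi)$ for the level of $\xi$. For $n\ge m_0$ we define two functions $\Psi_n$ and $\Psi_n'$ of the form
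\[
\xi\longmapsto\sum_{i\ge j_0}\rho_i\Bigl(A_i\zeta_i(\xi)+D_i\mathbf 1_{\{i<j(\xi)\}}-\eta E_i|v_i(\xi)|\Bigr),
\]
with the following coefficients $(A_i,D_i,E_i)$:
\[
\begin{array}{c|ccc}
 & i<n & i=n & i>n\\ \hline
\Psi_n & (0,\delta^{n-i},0) & (1,1,1) & (1,1,1)\\
\Psi_n' & (0,\delta^{n-i},0) & (1,\delta_1,0) & (1,1,1)
\end{array}
\]
Put
\[
\Phi_m^+=2^{m+1}e^{-\lambda\Psi_m'}+\sum_{n>m}2^{-n}e^{-\lambda\Psi_n},\qquad\varphi^+=\inf_{m\ge m_0}\Phi_m^+.
\]
For fixed $\xi$ and large $n$, both $\Psi_n(\xi)$ and $\Psi_n'(\xi)$ lie in $[0,\rho]$. So the series converges and the infimum is attained.

Define $\Phi_m^-$ and $\varphi^-$ in the same way, with $-\zeta_i$ in place of $\zeta_i$. Replacing $\sigma$ by $-\sigma$ does not change the functions $F$, so it suffices to prove (i) for the sign $+$.

\smallskip
\textbf{Step 4. Strictness.}
Let $\xi$ have level $j$. We claim that $\Phi=\Phi_m^+$ is $\tau$-strict at $\xi$, unless $j-1>m$ and $v_{j-1}(\xi)$ is a leaf. If $j=j_0$, all terms with index $j-1$ below are to be omitted.

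Consider one of the exponents $\Psi$ occurring in $\Phi$. Its increment up an edge $e=(i,z)$ is
\[
X=\rho_i\bigl(A_i\sigma(e)+D_i+\eta E_i\vartheta\bigr),\qquad|\vartheta|\le1.
\]
As $E_i\le A_i$, we have $|X|\le2\rho_i(A_i+D_i)$, and hence $\lambda|X|\le\eta/2$. Using $|e^s-1-s|\le s^2$ for $|s|\le1$, we obtain
\begin{equation}\label{taylor}
\bigl|e^{\mp\lambda X}-1\pm\lambda\rho_i(A_i\sigma(e)+D_i)\bigr|\le2\eta\lambda\rho_i(A_i+D_i).
\end{equation}

Now sum the coefficients over the terms of $\Phi$, weighting each term by its value at $\xi$. Let $N>0$ be the resulting sum of the numbers $A_j+D_j$. Let $N\bar A_i$ and $N\bar D_i$ be the sums of the $A_i$ and of the $D_i$. Every term has $A_{j-1}\le A_j$ and $D_{j-1}\le D_j$, so
\[
\bar A_{j-1}\le \bar A_j,\qquad \bar A_{j-1}+\bar D_{j-1}\le\bar A_j+\bar D_j=1.
\]
By \eqref{taylor}, there are numbers $|\varepsilon_e|\le2\eta$ with
\begin{equation}\label{incr}
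\Phi(\xi_e)-\Phi(\xi)=
\begin{cases}
-\lambda N\rho_j\bigl(\bar A_j\sigma(e)+\bar D_j+\varepsilon_e\bigr),&e\text{ upward},\\[2pt]
\lambda N\rho_{j-1}\bigl(\bar A_{j-1}\sigma(e)+\bar D_{j-1}+\varepsilon_e\bigr),&e\text{ downward}.
\end{cases}
\end{equation}

Let $F_\uparrow=F(\bar A_j,\bar D_j)$, computed on the lower star formed by the upward edges. Let $F_\downarrow=F(\bar A_{j-1},\bar D_{j-1})$, computed on the upper star formed by the downward edges. We show that
\begin{equation}\label{gain}
\theta^{p-1}F_\uparrow-F_\downarrow\ge c_0.
\end{equation}
The inequalities between coefficients used in the three cases are read off the table term by term.

\emph{Case $j\le m$.} Here $\bar D_j\ge\delta_1/2$, $\bar A_{j-1}=0$ and $\bar D_{j-1}\le\delta$. Thus $\theta^{p-1}F_\uparrow\ge c_2$ and $F_\downarrow\le6\delta^{p-1}\le c_2/2$.

\emph{Case $j=m+1$.} Here $\bar D_j\ge\frac12$ and $\bar D_{j-1}\le\delta_1$. Thus $\theta^{p-1}F_\uparrow\ge c_1$. Since $F(A,0)=0$, we also have $F_\downarrow\le6\varpi(\delta_1)\le c_1/2$.

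\emph{Case $j>m+1$.} Here $\bar D_j\ge\bar A_j$ and $\bar D_{j-1}\le\bar A_{j-1}+\delta$. By assumption $v_{j-1}(\xi)$ is not a leaf, so \eqref{valve} gives
\[
F_\uparrow\ge\max\bigl\{U\bar A_j^{p-1},F_*(\tfrac12)\bigr\},\qquad
F_\downarrow\le U'\bar A_{j-1}^{p-1}+6\varpi(\delta)\le\frac{U'}UF_\uparrow+\frac{c_1}2 .
\]
The left side of \eqref{gain} is therefore at least $c_1/2$. This proves \eqref{gain}.

The ratio $\rho_j/\rho_{j-1}$ lies between $(2K^2)^{-1}$ and $2K^2$. So \eqref{incr} gives
\[
\tau\max_e|\Phi(\xi_e)-\Phi(\xi)|\le\eta\lambda N\rho_i\qquad\text{for }i=j-1,j.
\]
Also $\kappa_i\rho_i^{p-1}=\theta^{i(p-1)}$. Hence the sum in the definition of strictness is at most
\[
(\lambda N\theta^{j-1})^{p-1}\bigl(-\theta^{p-1}F_\uparrow+F_\downarrow+12\varpi(3\eta)\bigr)<0,
\]
which proves the claim.

\smallskip
\textbf{Step 5. Proof of (i).}
Suppose that $n>m$ and that $v_n(\xi)$ is a leaf. Then $\Psi_n'(\xi)-\Psi_n(\xi)\ge\rho_n(\eta2^n-1)$, and \eqref{fuel} yields
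\[
2^{n+1}e^{-\lambda\Psi_n'(\xi)}\le2^{-n}e^{-\lambda\Psi_n(\xi)}.
\]
Consequently $\Phi_n^+(\xi)<\Phi_m^+(\xi)$. So if $m$ attains the infimum defining $\varphi^+(\xi)$, the exception in Step 4 does not occur, and $\Phi=\Phi_m^+$ is as required.

\smallskip
\textbf{Step 6. Proof of (ii) and (iii).}
Let $\Sigma_n=\sum_{i\ge n}\rho_i\zeta_i$. Both $\Psi_n$ and $\Psi_n'$ are at most $\Sigma_n+\rho$, and the corresponding functions for the sign $-$ are at most $-\Sigma_n+\rho$. For $m\le n$ it follows that
\[
\Phi_m^+\Phi_n^-\ge2^{-n}e^{-\lambda(\Sigma_n+\rho)}\cdot2^{n+1}e^{-\lambda(-\Sigma_n+\rho)}=2e^{-\eta/4}\ge1.
\]
The case $m\ge n$ is symmetric. This proves (ii).

All the exponents vanish at $\xi_0$, and $T_{m_0}$ changes only $\zeta_{m_0}$. Hence, for $k\in\Z$,
\[
\Phi_{m_0}^\pm(T_{m_0}^{\pm k}\xi_0)=2^{m_0+1}e^{-12\lambda\rho_{m_0}k}+2^{-m_0}.
\]
Since $m_0\ge2$, this gives (iii).
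\end{proof}

\section{Failure of the Liouville Property and of Uniqueness}\label{proofs}

Fix $p\ne2$ and a weighted Cayley graph of $\Gamma$ with generating set $S$. We regard $\N$ and $Y$ as Schreier graphs for these data. Choose an integer $R$ such that the elements of $S$ have length at most $R$ in the standard generators, and conversely. In this section implicit constants may depend on $p$, $S$ and the weights, but not on $j_0$.

Take $j_1$ such that $x_{j+1}-x_j>3R$ for $j\ge j_1$. For these $j$, let $\kappa_j$ be the least $p$-energy of a function on $\N$ that equals $0$ for $x\le x_j+R$ and $1$ for $x\ge x_{j+1}-R$. Linear interpolation and \eqref{gaps} give $\kappa_j\lesssim j^{1-p}$. There is a simple path of length $O(j)$ from $x_j$ to $x_{j+1}$, and H\"older's inequality along it gives $\kappa_j\gtrsim j^{1-p}$. So the numbers $\kappa_j$ satisfy \eqref{weights} for some $K$. We use them as weights on $\M$, and take $\tau$ from Proposition \ref{bar}. The integer $j_0\ge j_1$ will be chosen in Lemma \ref{transfer}.

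We partition $Y$ into three kinds of finite sets.
\begin{itemize}
\item A vertex $\xi=\{x_j\}\times O$ of $\M$ gives the \emph{block} $\mathcal B(\xi)=\{x:|x-x_j|\le R\}\times O$.
\item An edge $(j,z)$ gives the \emph{strand} $\{x:x_j+R<x<x_{j+1}-R\}\times\{z\}$.
\item A vertex $\{x_{j_0}\}\times O$ gives the \emph{tail} $\{x:x<x_{j_0}-R\}\times O$.
\end{itemize}
An element of $S$ changes $x$ by at most $R$, and it does not change $z$ when applied to a point of a strand or a tail. Thus a strand is adjacent only to the blocks at the two ends of its edge, and a tail only to its own block. Distinct blocks are not adjacent. The edges meeting the strand of $(j,z)$ form a copy of the part of $\N$ that defines $\kappa_j$.

Let $\mathcal U(\xi)$ be the union of $\mathcal B(\xi)$, the adjacent strands, and the tail if there is one.

\begin{lemma}\label{transfer}
If $j_0$ is large enough, the following holds for every vertex $\xi$. Let $\Phi$ be $\tau$-strict at $\xi$. Let $h$ be $p$-harmonic in $\mathcal U(\xi)$, with $h\le\Phi(\xi_e)$ on $\mathcal B(\xi_e)$ for each edge $e$ at $\xi$. Then $h<\Phi(\xi)$ on $\mathcal B(\xi)$.
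\end{lemma}

\begin{proof}
Let $j$ be the level of $\xi$. After an increasing affine change of values, we may assume that $\Phi(\xi)=0$ and that the numbers $q_e=\Phi(\xi_e)$ satisfy $\max|q_e|=1$. By Lemma \ref{basic} we may also assume that $h=q_e$ on $\mathcal B(\xi_e)$, so that $|h|\le1$ in $\mathcal U(\xi)$. Let $\mathcal E$ be the energy of $h$ on the edges meeting $\mathcal U(\xi)$, and put
\[
I(c)=\sum_{e\ni\xi}\kappa_e|q_e-c|^p.
\]
Compare $h$ with the function that equals $c$ on the block and the tail and is optimal on each strand. This gives
\[
\mathcal E\le\min_cI(c)\lesssim j^{1-p}.
\]
In particular $h$ changes by $O(j^{(1-p)/p})$ across each edge meeting $\mathcal U(\xi)$. Any two points of $\mathcal B(\xi)$ are joined by a path of length at most $R(2R+5)$, which stays in $\mathcal U(\xi)$ if $j_0$ is large. So the oscillation $\varepsilon$ of $h$ on $\mathcal B(\xi)$ is $O(j_0^{(1-p)/p})$.

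Let $c_*=\max_{\mathcal B(\xi)}h$. By truncation, the energy of $h$ on the edges meeting the strand of $e$ is at least $\kappa_e(|q_e-c_*|-\varepsilon)_+^p$. Summing over $e$, we get
\begin{equation}\label{almost}
I(c_*)\le\min_cI(c)+O(\varepsilon\kappa_j).
\end{equation}

Strictness says that $I'(-\tau)=-p\sum_e\kappa_eJ(q_e+\tau)>0$. Hence for $c\ge-\tau/2$,
\[
I'(c)\ge c_\tau\kappa_j,\qquad c_\tau:=p\min_{|s|\le2}\bigl(J(s+\tau/2)-J(s)\bigr)>0.
\]
If $c_*\ge0$, then $I(c_*)\ge I(-\tau/2)+\frac12\tau c_\tau\kappa_j$. This contradicts \eqref{almost} when $j_0$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The group has intermediate growth by Proposition \ref{growth}, and the case $p=2$ is Avez's theorem \cite{Ave74}. For $p\neq2$, fix $j_0$ as in Lemma \ref{transfer}. Take $\varphi^\pm$ and $T=T_{m_0}$ from Proposition \ref{bar}.

Let $\chi$ be the indicator function of $\{\varphi^+<1\}$. By Proposition \ref{bar}(ii),
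\[
1-\varphi^+\le\chi\le\varphi^-.
\]
Given a finite nonempty set $\mathcal F$ of vertices of $\M$, let $h$ be $p$-harmonic in $\bigcup_{\xi\in\mathcal F}\mathcal U(\xi)$, with the value $\chi(\xi)$ on $\mathcal B(\xi)$ for each $\xi\notin\mathcal F$ and the value $0$ at all remaining points. Then $0\le h\le1$. We claim that
\begin{equation}\label{sandwich}
1-\varphi^+(\xi)\le h\le\varphi^-(\xi)\quad\text{on }\mathcal B(\xi),\qquad\text{for every }\xi.
\end{equation}

If the upper bound fails, then $M=\max_\xi\bigl(\max_{\mathcal B(\xi)}h-\varphi^-(\xi)\bigr)$ is positive and is attained at some $\xi\in\mathcal F$. Take $\Phi\ge\varphi^-$ from Proposition \ref{bar}(i) at this vertex. Lemma \ref{transfer}, applied to $h-M$, gives $h-M<\varphi^-(\xi)$ on $\mathcal B(\xi)$. This contradicts the choice of $\xi$. The lower bound follows by applying the same argument to $1-h$ and $\varphi^+$.

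Let $\mathcal F$ exhaust $\M$ and pass to a pointwise convergent subsequence. The limit $h\colon Y\to[0,1]$ is $p$-harmonic and satisfies \eqref{sandwich}. By Proposition \ref{bar}(iii),
\begin{equation}\label{nonper}
h(T^ky_0)\ge\tfrac23,\qquad h(T^{-k}y_0)\le\tfrac13\qquad\text{for large }k.
\end{equation}
By Lemma \ref{displ}, these points lie in the $\Gamma$-orbit of $y_0$. Hence $g\mapsto h(y_0g)$ is a nonconstant bounded $p$-harmonic function on the Cayley graph.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nonuniq}}]
Keep $h$ and $T$ from the previous proof. Let $Y_0$ be the orbit of $y_0$, and let $\Omega_0=\{(x,z)\in Y_0:x\ne0\}$. By Lemma \ref{displ}, $T$ is an automorphism of $Y_0$ with bounded displacement outside $\Omega_0$. By \eqref{nonper}, $h\circ T\ne h$ on $Y_0$. So Lemma \ref{period} provides bounded data with two distinct bounded solutions in $\Omega_0$.

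Pull these solutions back by the surjection $g\mapsto(0,(o_n))g$ from $\Gamma$ to $Y_0$. We obtain two distinct bounded functions that agree on the stabilizer $\Gamma_0$ of $0\in\N$ and are $p$-harmonic outside it. Let $\Omega$ be a connected component of $\Gamma\setminus\Gamma_0$ on which they differ. They agree at all neighbours of $\Omega$ outside $\Omega$, so they yield two solutions of one problem \eqref{dp}. By Lemma \ref{basic}, $\Omega$ is infinite.

Suppose that $\Omega$ is $p$-massive, with $u$ as in the definition. Then $w=1-u$ is nonnegative, bounded and $p$-subharmonic on $\Gamma$, and it vanishes on $\Gamma_0$. The function $g\mapsto\sup_{g_0\in\Gamma_0}w(g_0g)$ is $p$-subharmonic. It descends to a bounded $p$-subharmonic function on the Schreier graph $\N$ that vanishes at $0$. This graph is $p$-parabolic, since $(1-x/n)_+$ has energy $O(n^{1-p})$. Hence $w\equiv0$, a contradiction.
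\end{proof}

\section{An Example of Exponential Growth}\label{example}

The vertices of $\mathrm{DL}(2,2)$ are the pairs $(\omega,r)$, where $r\in\Z$ and $\omega\colon\Z\to\{0,1\}$ has finite support. An edge of weight $1$ joins $(\omega,r)$ to $(\omega',r+1)$ whenever $\omega=\omega'$ off the site $r$. This is a Cayley graph of $(\Z/2\Z)\wr\Z$; see \cite{Woe05}. Here the uniqueness that failed in Theorem \ref{nonuniq} does hold.

\begin{lemma}\label{half}
For $\Omega=\{r\ne0\}$ and every $1<p<\infty$, problem \eqref{dp} has at most one bounded solution.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $\{r>0\}$. By scaling, we need only consider data and solutions with values in $[0,1]$. The slab $\{0<r<n\}$ has finite components. Solve the Dirichlet problem in it with the given data at $r=0$ and with the value $1$, respectively $0$, at $r=n$. Subsequential limits as $n\to\infty$ give solutions $u^+\ge u^-$, and every solution with values in $[0,1]$ lies between them. We must show that $w=u^+-u^-$ vanishes.

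Identify vertices of level $r\ge0$ whose lamps agree outside $[0,r)$. The quotient is a forest. A class $v$ of level $r$ has one parent $\hat v$ at level $r+1$ and, if $r\geq1$, two children at level $r-1$. Give the edge $v\hat v$ the weight $2^r$. Then solutions on the forest lift to solutions on the graph. By uniqueness in the slabs, $u^\pm$ are functions on the forest.

Put $d^\pm(v)=u^\pm(\hat v)-u^\pm(v)$. The equation says that $J(d^\pm(v))$ is the mean of $J(d^\pm)$ over the two children of $v$. So from any $v$ of level $r$ we can descend to level $0$ along a path on which $d^+\ge d^+(v)$, and also along one on which $d^+\le d^+(v)$. The same holds for $d^-$. Summing along these paths gives
\begin{equation}\label{grad}
|d^\pm(v)|\le\frac1{r+1}.
\end{equation}

Let $\gamma(v)=d^+(v)-d^-(v)=w(\hat v)-w(v)$, and let $\psi=J(d^+)-J(d^-)$. These two functions have the same sign, and $\psi$ has the mean value property above. Choose a descending path $v=v_r,\dots,v_0$ with $\psi(v_k)\le\psi(v)$ for all $k$. Since $w=0$ at level $0$,
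\[
w(\hat v)=\sum_{k=0}^r\gamma(v_k).
\]
If $\psi(v)<0$, this sum is negative, which is impossible. Hence $\psi\ge0$ and $\gamma\ge0$ everywhere.

For $p\ge2$ we have $\gamma(v_k)^{p-1}\lesssim\psi(v_k)$, and \eqref{grad} gives $\psi(v)\lesssim(r+1)^{2-p}\gamma(v)$. Therefore
\[
w(\hat v)^{p-1}\lesssim(r+1)^{p-1}\psi(v)\lesssim(r+1)\gamma(v).
\]
For $p<2$ we have $\psi(v)\lesssim\gamma(v)^{p-1}$, and \eqref{grad} gives $\gamma(v_k)\lesssim(k+1)^{p-2}\psi(v_k)$. Therefore
\[
w(\hat v)\lesssim(r+1)^{p-1}\psi(v)\lesssim\bigl((r+1)\gamma(v)\bigr)^{p-1}.
\]
Suppose that $w>0$ at some vertex. Along its ancestors $w$ is nondecreasing, so in both cases the increment at level $r$ is at least $c/(r+1)$ for some $c>0$. This contradicts $w\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{lamp}}]
Flipping the lamp at a fixed site $k$ is an automorphism that moves each vertex of level $0$ by at most $2|k|+2$. By Lemmas \ref{period} and \ref{half}, a bounded $p$-harmonic function is invariant under all such flips, so it depends only on $r$. It is then affine in $r$, and hence constant.
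\end{proof}

\begin{remark}\rm
Our methods do not decide whether Grigorchuk's group itself has the $p$-Liouville property for $p\ne2$. Nor do they decide whether a nonamenable Cayley graph can have it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ave74} A. Avez, \emph{Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non exponentielle}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 25--28.

\bibitem{Bar98} L. Bartholdi, \emph{The growth of Grigorchuk's torsion group}, Internat. Math. Res. Notices (1998), no.~20, 1049--1054.

\bibitem{BE12} L. Bartholdi and A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{BE14} L. Bartholdi and A. Erschler, \emph{Imbeddings into groups of intermediate growth}, Groups Geom. Dyn. \textbf{8} (2014), 605--620.

\bibitem{Ben91} I. Benjamini, \emph{Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth}, J. Theoret. Probab. \textbf{4} (1991), 631--637.

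\bibitem{Ers04} A. Erschler, \emph{Boundary behavior for groups of subexponential growth}, Ann. of Math. (2) \textbf{160} (2004), 1183--1210.

\bibitem{Gou15} A. Gournay, \emph{Boundary values, random walks and $\ell^p$-cohomology in degree one}, Groups Geom. Dyn. \textbf{9} (2015), 1153--1184.

\bibitem{Gri84} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Hao26} L. Hao, \emph{A Wiener criterion at infinity for $p$-massiveness on weighted graphs}, arXiv:2603.28358 (2026).

\bibitem{HS97a} I. Holopainen and P. M. Soardi, \emph{$p$-harmonic functions on graphs and manifolds}, Manuscripta Math. \textbf{94} (1997), 95--110.

\bibitem{HS97b} I. Holopainen and P. M. Soardi, \emph{A strong Liouville theorem for $p$-harmonic functions on graphs}, Ann. Acad. Sci. Fenn. Math. \textbf{22} (1997), 205--226.

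\bibitem{KV83} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{KP13} M. Kassabov and I. Pak, \emph{Groups of oscillating intermediate growth}, Ann. of Math. (2) \textbf{177} (2013), 1113--1145.

\bibitem{KLW03} R. Kaufman, J. G. Llorente and J.-M. Wu, \emph{Nonlinear harmonic measures on trees}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 279--302.

\bibitem{Lyo87} T. Lyons, \emph{Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains}, J. Differential Geom. \textbf{26} (1987), 33--66.

\bibitem{Woe05} W. Woess, \emph{Lamplighters, Diestel--Leader graphs, random walks, and harmonic functions}, Combin. Probab. Comput. \textbf{14} (2005), 415--433.

\bibitem{Wol07} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. \textbf{102} (2007), 371--394.

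\end{thebibliography}

\end{document}
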